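\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{indentfirst}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Construction}[Theorem]{Construction}
\newcommand{\B}{\mathcal{B}}
\newcommand{\A}{\mathcal{A}}
\numberwithin{equation}{section}

\begin{document}

\title{\bf Steiner Systems with Minimum Colorable Derived Designs: Density and Enumeration}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An $\mathrm{mcDSQS}(v)$ is a Steiner quadruple system in which every derived triple system has the least possible chromatic index. Tan and Zhou constructed such systems of orders $2^{2n+1}+2$ and $2\cdot 9^n+2$. We prove that they are dense among all quadruple systems: for some constant $c>0$, \emph{every} $\mathrm{SQS}(v)$ of large order becomes an $\mathrm{mcDSQS}(v)$ after at most $v^{3-c}$ of its blocks are replaced. For infinitely many $v$, more than $v^2/12$ replacements can be necessary. It follows that for $v\equiv2,4\pmod 6$ there are $((1+o(1))v/e^3)^{v^3/24}$ $\mathrm{mcDSQS}(v)$s, the same formula as for all quadruple systems. The density theorem holds for every $\mathrm{S}(3,k,v)$, and for every $\mathrm{S}(t,k,v)$ with $t\ge3$ and $(k-1)\mid(v-1)$. In particular, it determines all large orders of Steiner systems with resolvable derived designs, for every strength and block size. We also characterize the derived designs of these systems and give an application to diameter perfect codes.
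\end{abstract}

\section{Introduction and preliminaries}

Fix integers $k>t\ge3$. All implicit constants, and the meaning of ``large $v$'', depend only on $t$ and $k$.

A \emph{Steiner system} $\mathrm{S}(t,k,v)$ consists of a $v$-set $X$ and a family $\B$ of $k$-subsets, the \emph{blocks}, that covers each $t$-subset once. For $0\le i\le t$, each $i$-subset lies in
$$\lambda_i=\tbinom{v-i}{t-i}\big/\tbinom{k-i}{t-i}$$
blocks, and $v$ is \emph{admissible} if all $\lambda_i$ are integers. An $\mathrm{S}(t,k,v)$ exists for every large admissible $v$ \cite{K1}. We write $\mathrm{SQS}(v)$ for $\mathrm{S}(3,4,v)$; its admissible orders are $v\equiv2,4\pmod6$. The \emph{derived design} at a point $x$ is the $\mathrm{S}(t-1,k-1,v-1)$ with blocks $B\setminus\{x\}$, where $x\in B\in\B$.

The \emph{chromatic index} of a design is the least number of classes of pairwise disjoint blocks into which its blocks can be divided. A Steiner system is \emph{minimum colorable} if no system with the same parameters has smaller chromatic index. Write $v-1=m(k-1)+r$ with $0\le r<k-1$. A derived design has $\lambda_1$ blocks, of which at most $m$ are pairwise disjoint. So its chromatic index is at least
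\begin{equation}\label{chi}
\chi=\lceil\lambda_1/m\rceil ,
\end{equation}
and it is minimum colorable if equality holds. When $r=0$ we have $\chi=\lambda_2$, and equality means that the derived design is \emph{resolvable}: its blocks split into partitions of its point set. For quadruple systems, $\chi=(v-2)/2$ if $v\equiv4\pmod6$, and $\chi=v/2$ if $v\equiv2\pmod 6$.

As in \cite{TZ}, an $\mathrm{RDS}(t,k,v)$ is an $\mathrm{S}(t,k,v)$ all of whose derived designs are resolvable, and an $\mathrm{RDSQS}(v)$ is an $\mathrm{RDS}(3,4,v)$. An $\mathrm{mcDSQS}(v)$ is an $\mathrm{SQS}(v)$ all of whose derived designs are minimum colorable. These objects produce large sets of Kirkman triple systems \cite{LL,TZ} and diameter perfect codes over small alphabets \cite{SXK}. The following families are the main result of Tan and Zhou; earlier families of $\mathrm{RDSQS}$s can be found in \cite{LL} and its references.

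\begin{Theorem}[{\cite[Section 3]{TZ}}]\label{TZ}
An $\mathrm{RDSQS}(2^{2n+1}+2)$ exists for all $n\ge0$, and an $\mathrm{mcDSQS}(2\cdot9^n+2)$ exists for all $n\ge1$.
\end{Theorem}

We show that such a system can be found close to any given Steiner system of large order.

\begin{Theorem}\label{main}
There is a constant $c>0$ with the following property. Let $v$ be large, and suppose that $t=3$ or $(k-1)\mid(v-1)$. For every $\mathrm{S}(t,k,v)$ $(X,\B)$ there is an $\mathrm{S}(t,k,v)$ $(X,\B')$ such that
\begin{itemize}
\item[$(1)$] every derived design of $(X,\B')$ has chromatic index $\chi$;
\item[$(2)$] every $(t-1)$-subset of $X$ lies in at most $v^{1-c}$ blocks of $\B\setminus\B'$.
\end{itemize}
In particular, $|\B\setminus\B'|\le v^{t-c}$.
\end{Theorem}

The threshold for $v$ is enormous, so the small members of the families in Theorem \ref{TZ} are not covered.

Our proof rests on Keevash's decomposition theorem, and the encoding of colors by extra vertices is his \cite{K2,K3}. Setting aside a random reserve before finding an almost perfect matching is also a standard strategy; see \cite{K1}. If each block is given one color at all of its points, then for $r=0$ the color classes are $\mathrm{S}(2,k,v)$s. For quadruple systems these are the $2$-resolvable systems studied in \cite{T}, and their existence for large $v\equiv4\pmod{12}$ follows directly from Keevash's theorem. However, there is no $\mathrm{S}(2,4,v)$ for $v\equiv10\pmod{12}$. We remove obstructions of this kind with a few blocks that carry different colors at different points. Such blocks are the codewords in the digraph approach to constant-weight codes of Chee et al.\ \cite{Chee}.

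We now state the tools that we need. A \emph{$t$-graph} is a family of $t$-sets, called edges. Let $H$ and $G$ be $t$-graphs with vertex partitions $(P_1,\dots,P_\ell)$ and $(P'_1,\dots,P'_\ell)$. The \emph{index} of a set of vertices lists the sizes of its intersections with the parts. Assume that every edge of $G$ has the index of an edge of $H$.
\begin{itemize}
\item The \emph{degree vector} of a set $I$ lists, for each edge index of $H$, the number of edges of that index containing $I$. We call $G$ \emph{divisible} if the degree vector of each $I\subseteq V(G)$ lies in the group generated by the degree vectors in $H$ of the sets with the same index as $I$.
\item The \emph{density} of an index is the proportion of sets of that index that are edges of $G$. We call $G$ \emph{$(\xi,s)$-typical} if, for every part $P'$ and all distinct $(t-1)$-sets $f_1,\dots,f_j$ with $j\le s$, the number of $z\in P'$ with all $f_i\cup\{z\}\in G$ is $(1\pm j\xi)|P'|d_1\cdots d_j$. Here $d_i$ is the density of the index obtained by adding a new vertex of $P'$ to $f_i$.
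\end{itemize}

\begin{Theorem}[{\cite[Theorem 3.2]{K3}}]\label{keevash}
Let $H$ have $q$ vertices, and put $h=2^{50q^3}$ and $\delta=2^{-10^3q^5}$. There are $n_0$ and $c_0>0$, depending on $q$, such that the following holds for $n>n_0$. Suppose that all parts of $G$ have size between $n/h$ and $n$, and that every edge index of $H$ has density greater than $d$ in $G$, where $d>2n^{-\delta/h^q}$. If $G$ is divisible and $(\xi,h^q)$-typical with $\xi<c_0d^{h^{30q}}$, then $G$ decomposes into copies of $H$ that map each $P_i$ into $P_i'$.
\end{Theorem}

\begin{Theorem}[{\cite[Theorem 1.2]{EGJ}}]\label{egj}
Let $u\ge2$, $0<\eta<1$ and $\varepsilon=\eta/(50u^2)$, and let $\Delta$ be large in terms of $u$ and $\eta$. Let $\A$ be a $u$-graph with at most $\exp(\Delta^{\varepsilon^2})$ edges, in which each vertex lies in at most $\Delta$ edges and each pair in at most $\Delta^{1-\eta}$ edges. Consider at most $\exp(\Delta^{\varepsilon^2})$ nonnegative weight functions $\omega$ on the edges, each with $\omega(\A)\ge\Delta^{1+\eta}\max\omega$. Then $\A$ has a matching $M$ such that $\omega(M)=(1\pm\Delta^{-\varepsilon})\omega(\A)/\Delta$ for all of them.
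\end{Theorem}

\begin{Lemma}[{\cite[Theorem 2.1]{J}}]\label{janson}
Let $Z$ be a sum of $N$ indicator variables with a dependency graph of maximum degree less than $D$. Then $\Pr(|Z-\mathbb{E}Z|\ge a)\le2\exp(-2a^2/(ND))$ for $a>0$.
\end{Lemma}

Section 2 develops a construction that completes a partial colored design. In Section 3 we prove Theorem \ref{main} and derive the enumeration, a lower bound on the number of replacements, an extension theorem and the application to codes. Section 4 lists what remains open.

\section{Constructions}

In this section $v$ need not be admissible. Let $X,Y_1,\dots,Y_{t-2}$ be disjoint sets, called \emph{parts}, with
\begin{equation}\label{sizes}
|X|=v,\qquad v/k^t\le|Y_i|\le v .
\end{equation}
A \emph{color} is a set consisting of one element from each $Y_i$. A \emph{slot} is a set $e\cup\gamma$, where $e$ is a pair in $X$ and $\gamma$ is a color. A \emph{host} is a $t$-graph $G$ whose edges are $t$-subsets of $X$ or slots. Let $G_X$ be the set of its edges inside $X$, and let $\Gamma_\gamma$ be the graph of all pairs $e$ with $e\cup\gamma\in G$.

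\subsection{Balanced hosts and transfers}

A host is \emph{balanced} if the following hold:
\begin{itemize}
\item[(B1)] for $0\le i\le t$, the number of edges of $G_X$ containing any given $i$-subset of $X$ is divisible by $\binom{k-i}{t-i}$;
\item[(B2)] if a pair lies in exactly $j$ of the graphs $\Gamma_\gamma$, then it lies in exactly $j\binom{k-2}{t-2}$ edges of $G_X$;
\item[(B3)] all degrees in every $\Gamma_\gamma$ are divisible by $k-1$.
\end{itemize}
Deleting a balanced subhost from a balanced host leaves a balanced host.

A \emph{proper decomposition} of $G$ is a family of $k$-subsets of $X$, called blocks, whose $t$-subsets partition $G_X$, together with a color $\varphi(B,x)$ for each point $x$ of each block $B$, such that
\begin{itemize}
\item[(P1)] $\{x,y\}\in\Gamma_{\varphi(B,x)}$ for all $y\in B\setminus\{x\}$;
\item[(P2)] two blocks with the same color at $x$ meet only in $x$.
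\end{itemize}
Proper decompositions of edge-disjoint hosts combine into a proper decomposition of their union. Indeed, if blocks from two of the hosts contained $x$ and $y$ and had the same color $\gamma$ at $x$, then by (P1) both hosts would contain the slot $\{x,y\}\cup\gamma$. If $G_X$ contains all $t$-subsets of $X$, a proper decomposition is an $\mathrm{S}(t,k,v)$, and $\varphi(\cdot,x)$ colors its derived design at $x$.

For a $k$-set $B\subseteq X$ and a color $\gamma$, the \emph{cell} $H(B,\gamma)$ consists of the $t$-subsets of $B$ and the slots $e\cup\gamma$ with $e\subseteq B$. It is balanced, and giving $B$ the color $\gamma$ at every point decomposes it properly. We shall apply Theorem \ref{keevash} with $H$ a cell, so $q=k+t-2$. For any host put
$$a_\gamma=2|\Gamma_\gamma|/(k-1).$$

\begin{Lemma}\label{div}
In a balanced host the numbers $a_\gamma$ are integers, they are even if $k$ is even, and their sum is divisible by $k$. If every $a_\gamma$ is divisible by $k$, then the host is divisible with respect to a cell.
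\end{Lemma}

\begin{proof}
By (B3), $a_\gamma$ is an integer. Since $(k-1)a_\gamma$ is even, so is $a_\gamma$ when $k$ is even.

Let $I\subseteq X$ have size $i\le2$, and suppose that it lies in $g$ edges of $G_X$ and in $g'$ slots of $G$. Summing (B2) over the pairs containing $I$ gives $\binom{t-i}{2-i}g=\binom{k-2}{t-2}g'$. As $\binom{t-i}{2-i}\binom{k-i}{t-i}=\binom{k-2}{t-2}\binom{k-i}{2-i}$, condition (B1) yields
\begin{equation}\label{vec}
(g,g')=b_I\left(\tbinom{k-i}{t-i},\tbinom{k-i}{2-i}\right)\quad\text{with } b_I\in\mathbb{Z}.
\end{equation}
The case $I=\emptyset$ shows that $\sum_\gamma a_\gamma=kb_\emptyset$.

Now suppose that $k$ divides every $a_\gamma$, that is, $\binom k2$ divides every $|\Gamma_\gamma|$. Only sets $I$ that lie in an edge need to be checked. For $I\subseteq X$, divisibility is \eqref{vec} if $|I|\le2$ and is (B1) otherwise. If $I\not\subseteq X$, then $i=|I\cap X|\le2$, and the corresponding degree vector in a cell is $(0,\binom{k-i}{2-i})$. The degree vector of $I$ in $G$ has first entry $0$. Its second entry is the sum, over the colors $\gamma\supseteq I\setminus X$, of the number of edges of $\Gamma_\gamma$ containing $I\cap X$. Each term is divisible by $\binom{k-i}{2-i}$.
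\end{proof}

Deleting a cell does not change any $a_\gamma$ modulo $k$. The next construction does.

\begin{Construction}\label{transfer}
For $n\ge2^k$ and distinct colors $\gamma,\gamma'$, there is a balanced host on $2n$ points of $X$ that has a proper decomposition, uses no other color, and satisfies $a_\gamma=2n$ and $a_{\gamma'}=2n(k-1)$.
\end{Construction}

\begin{proof}
Let $L$ be the bipartite graph on $\mathbb{Z}_n\times\{0,1\}$ that joins $(x,0)$ to $(x+2^i,1)$ for $1\le i\le k-1$. The differences $2^i-2^j$ with $i\ne j$ are distinct modulo $n$. Hence $L$ is $(k-1)$-regular and has no cycle of length $3$ or $4$.

Take as blocks the closed neighborhoods $N[x]$ in $L$. They have $k$ points, and any two share at most $2<t$ points. The host consists of the $t$-subsets of these blocks, the slots $e\cup\gamma$ for the edges $e$ of $L$, and the slots $e\cup\gamma'$ for the pairs $e$ at distance $1$ or $2$ in $L$.

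Condition (B1) is clear. An edge of $L$ lies in two blocks and two slots, a pair at distance $2$ lies in one block and one slot, and other pairs lie in neither. This gives (B2). The graphs $\Gamma_\gamma$ and $\Gamma_{\gamma'}$ have degrees $k-1$ and $(k-1)^2$ at all $2n$ points, which gives (B3) and the values of $a_\gamma$ and $a_{\gamma'}$.

Give $N[x]$ the color $\gamma$ at $x$ and the color $\gamma'$ at its other points. Then (P1) holds. Only $N[x]$ has color $\gamma$ at $x$. The blocks with color $\gamma'$ at $x$ are the closed neighborhoods of the neighbors of $x$, and any two of these meet only in $x$. So (P2) holds.
\end{proof}

We call this host a \emph{transfer} from $\gamma$ to $\gamma'$. Only the values $2^k\le n<2^k+k$ will be used.

\subsection{Completion}

Fix a constant $s\ge h^q$ that exceeds the number of edges of each of these transfers. For a part $P$, a $(t-1)$-set is \emph{$P$-extendable} if adding a new vertex of $P$ turns it into a $t$-subset of $X$ or a slot. The $X$-extendable sets are the $(t-1)$-subsets of $X$ and the sets $\{x\}\cup\gamma$. The $Y_i$-extendable sets are those of the form $e\cup(\gamma\setminus Y_i)$.

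A host $G$ is \emph{$(p,\xi)$-uniform} if, for every part $P$ and all distinct $P$-extendable sets $f_1,\dots,f_j$ with $1\le j\le s$,
$$\bigl|\{z\in P:\ f_i\cup\{z\}\in G\text{ for all }i\}\bigr|=p^j|P|\pm\xi v .$$

\begin{Construction}\label{complete}
For each $0<\beta\le1/2$ there is $\alpha>0$ such that, for $v$ large in terms of $\beta$ and for $v^{-\alpha}\le p\le1$, every balanced $(p,v^{-\beta})$-uniform host $G$ has a proper decomposition.
\end{Construction}

\begin{proof}
List the colors as $\gamma_1,\dots,\gamma_w$, where $w\le v^{t-2}$. For $i=1,\dots,w-1$ in turn we delete a transfer from $\gamma_i$ to $\gamma_{i+1}$. Its parameter $n$ is chosen so that $2n$ is congruent modulo $k$ to the current value of $a_{\gamma_i}$. This is possible by Lemma \ref{div}, because the host remains balanced. Afterwards $k$ divides $a_{\gamma_i}$ for all $i<w$, and therefore also $a_{\gamma_w}$.

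We must show that the transfers can be placed. Call a $(t-1)$-set \emph{heavy} if it lies in at least $\sqrt v$ edges deleted so far. At step $i$ we seek an injection of the $N=2n$ points of the transfer into $X$ under which all its edges lie in $G$, none has been deleted, and none contains a heavy set.

Embed the points one at a time. Each new point completes at most $s$ edges. By uniformity, if $\alpha$ is small enough, at least $(p^sv/2)^N\ge v^{N-1/4}$ injections map all edges into $G$. Next we count the forbidden injections, using the fact that $O(v^{N-j})$ injections have a given $j$-subset of $X$ in their image.
\begin{itemize}
\item There are $O(v^{t-2})$ deleted $t$-subsets of $X$, and $O(1)$ deleted slots with color $\gamma_i$ or $\gamma_{i+1}$. These forbid $O(v^{N-2})$ injections.
\item There are $O(v^{t-5/2})$ heavy $(t-1)$-subsets of $X$. These forbid $O(v^{N-3/2})$ injections.
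\item Each color occurs in at most two transfers, so no set $\{x\}\cup\gamma$ is heavy.
\item Let $t\ge4$, and let $\gamma^-$ be $\gamma_i$ or $\gamma_{i+1}$ with one element removed. At most $v$ colors contain $\gamma^-$, so $O(v)$ deleted edges contain it. Thus $O(\sqrt v)$ sets $e\cup\gamma^-$ are heavy. These forbid $O(v^{N-3/2})$ injections.
\end{itemize}
Hence a suitable injection always exists.

Let $G'$ be the host that remains. It is divisible by Lemma \ref{div}. Every $(t-1)$-set has lost at most $\sqrt v+O(1)$ edges, so $G'$ is $(p,O(v^{-\beta}))$-uniform. In particular, both edge indices have density $p+O(v^{-\beta})$. If $\alpha s<\beta/3$, it follows that $G'$ is $(v^{-\beta/2},h^q)$-typical. (When some $f_i$ is not extendable, both sides of the typicality condition vanish.) For small enough $\alpha$, Theorem \ref{keevash} applies with $n=v$ and $d=p/2$; the condition on the parts follows from \eqref{sizes}, since $k^t\le h$. So $G'$ splits into cells. These cells and the transfers partition $G$, and each has a proper decomposition.
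\end{proof}

\section{Existence and applications}

We begin with a host that has exactly $\chi$ colors.

\begin{Lemma}\label{start}
Let $(X,\B)$ be an $\mathrm{S}(t,k,v)$, where $v$ is large and $t=3$ or $r=0$. There are sets $Y_i$ satisfying \eqref{sizes} and $\prod|Y_i|=\chi$, and a balanced host $G^*$ containing all $t$-subsets of $X$, such that
\begin{itemize}
\item[$(1)$] every $(t-1)$-set lies in $O(1)$ slots that are not in $G^*$;
\item[$(2)$] for each $B\in\B$, there are $\lambda_2+O(1)$ colors $\gamma$ with $H(B,\gamma)\subseteq G^*$;
\item[$(3)$] for each slot $e\cup\gamma\in G^*$, there are $\lambda_2+O(\log v)$ blocks $B\supseteq e$ of $\B$ with $H(B,\gamma)\subseteq G^*$.
\end{itemize}
If $r=0$, we may take $G^*$ to contain all slots.
\end{Lemma}

\begin{proof}
Condition (B1) holds because $v$ is admissible. Condition (B2) asks that each pair lie in exactly $\lambda_2$ of the graphs $\Gamma_\gamma$.

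Suppose first that $r=0$. Then $\chi=\lambda_2=\prod_{i=2}^{t-1}(v-i)/\prod_{i=2}^{t-1}(k-i)$. Distributing the prime factors of the denominator, we may write it as $\prod d_i$ with $d_i\mid(v-i)$ and $d_i\le k^{t-2}$. Take $|Y_{i-1}|=(v-i)/d_i$ and include all slots. All assertions follow.

Now let $t=3$ and $r>0$, and take $|Y_1|=\chi$. Put $\mu=\chi-\lambda_2$ and $\sigma=\chi m-\lambda_1$. Then $0\le\sigma<m\le\lambda_2\le\chi$. From $(k-1)\lambda_1=(v-1)\lambda_2$ we obtain
\begin{equation}\label{mu}
\mu(v-1)=r\chi+(k-1)\sigma .
\end{equation}
Thus $\mu=O(1)$, and \eqref{sizes} holds.

We decompose $\mu$ copies of the complete graph on $X$ into $\chi$ simple regular graphs $R_\gamma$, of which $\sigma$ have degree $r+k-1$ and the others have degree $r$. If $v$ is even, list the factors of a $1$-factorization $\mu$ times in the same order. By \eqref{mu}, this list can be cut into consecutive runs of the required lengths, and no run repeats a factor. If $v$ is odd, then $k$ is odd because $(k-2)\mid(v-2)$. So $r$ and $k-1$ are even, and we argue in the same way with a decomposition into Hamilton cycles.

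Apply one uniformly random permutation of $X$ to all the $R_\gamma$, and let $\Gamma_\gamma$ be the complement of $R_\gamma$. The resulting host is balanced and satisfies (1) and (2).

For (3), fix $e$ and $\gamma$. The blocks through $e$ divide $X\setminus e$ into sets of size $k-2$. If $e\notin R_\gamma$, only $O(1)$ of these blocks contain an edge of $R_\gamma$ meeting $e$. If $j=\lceil\log v\rceil$ of the sets contain an edge of $R_\gamma$, then $R_\gamma$ has a matching of size $j$ whose edges each lie within a set. Since $|R_\gamma|\le kv$, this has probability at most
$$\frac{(kv)^j}{j!}\left(\frac{2k}{v}\right)^j=o(v^{-3}).$$
So some permutation gives (3) for all $e$ and $\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $G^*$ from Lemma \ref{start}. Put $u=1+\binom k2$, $\eta=1/(2t)$, $\varepsilon=\eta/(50u^2)$ and $\beta=\varepsilon/2$. Let $\alpha$ be given by Construction \ref{complete} for this $\beta$, and put $p=v^{-\alpha}$.

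Define a $u$-graph $\A$ whose vertices are the blocks of $\B$ and the slots of $G^*$. For each cell $H(B,\gamma)\subseteq G^*$ with $B\in\B$, it has an edge consisting of $B$ and the slots of that cell. Every vertex has degree $\lambda_2+O(\log v)$. Two vertices lie in at most $\lambda_3=O(v^{t-3})$ common edges, because two slots of one cell involve at least three points of $X$.

\medskip
\emph{Step 1: the reserve.} Reserve each vertex of $\A$ independently with probability $p$. Let $G_0$ consist of the reserved slots and the $t$-subsets of the reserved blocks.

Fix a part $P$ and distinct $P$-extendable sets $f_1,\dots,f_j$ with $j\le s$. Discard a vertex $z\in P$ if it lies in some $f_i$, if some $f_i\cup\{z\}$ is not in $G^*$, or if it lies in a block containing two of the $f_i$. Two distinct $(t-1)$-subsets of $X$ lie in at most one common block, so by Lemma \ref{start}(1) only $O(1)$ vertices are discarded. For any other $z$, the event that all $f_i\cup\{z\}$ lie in $G_0$ is the event that $j$ distinct vertices of $\A$ are reserved. Each vertex of $\A$ is involved for at most $k$ values of $z$. By Lemma \ref{janson} and a union bound, $G_0$ is $(p,v^{-1/3})$-uniform with probability $1-o(1)$.

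Let $\A'$ be the subhypergraph of $\A$ induced by the unreserved vertices. Fix a vertex of $\A$. Each edge through it has no other reserved vertex with probability $(1-p)^{u-1}$, and these events have a dependency graph of maximum degree at most $u\lambda_3$. Apply Lemma \ref{janson} with $a=\lambda_2v^{-1/3}$, noting that $\lambda_2/\lambda_3=\Theta(v)$. With probability $1-o(1)$, all degrees in $\A'$ lie between $(1-v^{-1/4})\Delta$ and $\Delta$, where
$$\Delta=(1+2^uv^{-1/3})(1-p)^{u-1}\lambda_2=\Theta(v^{t-2}).$$
Fix a reserve with both properties.

\medskip
\emph{Step 2: coloring most blocks of $\B$.} For each $(t-1)$-set $f$ of vertices of $G^*$, let $U_f$ be the set of unreserved blocks and slots that contain $f$. Then $|U_f|\le2v$. If $|U_f|\ge v^{3/4}$, give each edge of $\A'$ a weight equal to the number of its vertices in $U_f$. This weight is at most $u$. The total weight is at least $(1-v^{-1/4})\Delta|U_f|$, which exceeds $u\Delta^{1+\eta}$ because $\Delta^\eta=O(\sqrt v)$. Also $\lambda_3\le\Delta^{1-\eta}$, and the numbers of edges and of weight functions are polynomial in $v$.

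Theorem \ref{egj} now gives a matching $M$ of $\A'$ that covers at least
$$(1-\Delta^{-\varepsilon})(1-v^{-1/4})|U_f|$$
vertices of each such $U_f$. Thus for every $f$, including those with $|U_f|<v^{3/4}$, only $O(v^{1-\varepsilon})$ vertices of $U_f$ are uncovered.

\medskip
\emph{Step 3: completion.} The edges of $M$ correspond to edge-disjoint cells. Deleting them from $G^*$ leaves a balanced host $G\supseteq G_0$. By Step 2, every $(t-1)$-set lies in $O(v^{1-\varepsilon})$ edges of $G\setminus G_0$. Therefore $G$ is $(p,v^{-\beta})$-uniform, and it has a proper decomposition by Construction \ref{complete}.

Together with the cells of $M$, this gives a proper decomposition of $G^*$. Its blocks form an $\mathrm{S}(t,k,v)$ $(X,\B')$ whose derived designs are colored with $\chi$ colors. With the lower bound \eqref{chi}, this proves (1).

All $t$-subsets of a block of $\B\setminus\B'$ lie in $G$. By uniformity, a $(t-1)$-subset of $X$ therefore lies in at most $pv+v^{1-\beta}$ such blocks. This proves (2) with $c=\min(\alpha,\beta)/2$.
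\end{proof}

\begin{Corollary}\label{exist}
Let $v$ be large.
\begin{itemize}
\item[$(1)$] An $\mathrm{mcDSQS}(v)$ exists if and only if $v\equiv2,4\pmod6$.
\item[$(2)$] An $\mathrm{RDS}(t,k,v)$ exists if and only if $v$ is admissible and $(k-1)\mid(v-1)$.
\end{itemize}
\end{Corollary}

\begin{proof}
The conditions are plainly necessary. For sufficiency, apply Theorem \ref{main} to any $\mathrm{S}(t,k,v)$.
\end{proof}

\begin{Theorem}\label{count}
Let $v$ be large and admissible, with $t=3$ or $(k-1)\mid(v-1)$. Among the $\mathrm{S}(t,k,v)$s on a fixed point set, the proportion whose derived designs are all minimum colorable is at least $\exp(-v^{t-c/2})$. The number of these systems is
$$\left((1+o(1))\,e^{1-\binom kt}\tbinom{v-t}{k-t}\right)^{\lambda_0}.$$
In particular, there are $((1+o(1))v/e^3)^{v^3/24}$ $\mathrm{mcDSQS}(v)$s. The same formulas count isomorphism classes.
\end{Theorem}

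\begin{proof}
Map each system $\B$ to a system $\B'$ given by Theorem \ref{main}. We can recover $\B$ from $\B'$ and the two sets $\B\setminus\B'$ and $\B'\setminus\B$, each of size at most $v^{t-c}$. Hence each $\B'$ has at most $(v^k+1)^{2v^{t-c}}\le\exp(v^{t-c/2})$ preimages, which proves the first assertion.

Keevash \cite{K4} proved that the displayed formula gives the number of all $\mathrm{S}(t,k,v)$s. Both $\exp(v^{t-c/2})$ and $v!$ are $\exp(o(\lambda_0))$, so the remaining assertions follow.
\end{proof}

The exponent $3-c$ for quadruple systems cannot be lowered below $2$. The proof uses Wilson's observation that a projective triple system has no set of disjoint triples missing exactly one point; see \cite{CR}.

\begin{Theorem}\label{lower}
Let $v=2^{2n+1}\ge32$, and let $\B$ be the $\mathrm{SQS}(v)$ of all zero-sum $4$-subsets of $\mathbb{F}_2^{2n+1}$. Every $\mathrm{mcDSQS}(v)$ on this point set has at least $v(v+1)/12$ blocks outside $\B$.
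\end{Theorem}

\begin{proof}
Consider the derived design of the $\mathrm{mcDSQS}(v)$ at a point, which after a translation we may take to be $0$. The least chromatic index of a triple system of order $v-1$ is $v/2$ (see \cite[Section 1]{TZ}), so this design has a coloring with $v/2$ classes. Each point lies in $(v-2)/2$ triples and is therefore missed by exactly one class. Thus the classes miss $v-1$ points in total, and the number missed by each class is $1$ modulo $3$.

The nonzero vectors sum to $0$. So if a class consists of zero-sum triples, the points it misses sum to $0$, and there must be at least four of them. There are at most $(v-1-v/2)/3=(v-2)/6$ such classes. Each of the remaining classes, of which there are at least $(v+1)/3$, contains a triple coming from a block outside $\B$. Sum over the $v$ points and divide by $4$.
\end{proof}

Construction \ref{complete} also shows that resolvability is the only restriction on a derived design of an $\mathrm{RDS}$.

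\begin{Theorem}\label{extend}
Let $v$ be large and admissible. Every resolvable $\mathrm{S}(t-1,k-1,v-1)$ is a derived design of an $\mathrm{RDS}(t,k,v)$. In particular, every Kirkman triple system of large order is a derived design of an $\mathrm{RDSQS}$.
\end{Theorem}

\begin{proof}
Place the given design on $X\setminus\{x\}$. We have $r=0$, so by Lemma \ref{start} there is a balanced host $G^*$ with $\chi=\lambda_2$ colors that contains all slots and all $t$-subsets of $X$. Match the $\lambda_2$ classes of a resolution to the colors uniformly at random. For each block $B$ in the class of color $\gamma$, delete the cell $H(B\cup\{x\},\gamma)$. These cells are edge-disjoint and cover all edges through $x$. They leave a balanced host $G$ with $X\setminus\{x\}$ in place of $X$.

Each $(t-1)$-subset of $X\setminus\{x\}$ has lost $O(1)$ edges inside $X$, and each set $\{y\}\cup\gamma$ with $y\ne x$ has lost $O(1)$ slots. A pair $e\subseteq X\setminus\{x\}$ is covered in $\lambda_3$ classes. So, for $j=\lceil\log v\rceil$, the probability that a set $e\cup(\gamma\setminus Y_i)$ has lost at least $j$ slots is at most
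$$\binom vj\left(\frac{\lambda_3}{\lambda_2}\right)^j\le\frac{O(1)^j}{j!}=o(v^{-t}).$$
Hence for some matching of classes to colors, $G$ is $(1,(v-1)^{-1/2})$-uniform. By Construction \ref{complete} it has a proper decomposition. Adding the deleted cells gives the required system.
\end{proof}

Finally we turn to codes. An $(n,\frac14\binom n3,6;4)_q$ code consists of $\frac14\binom n3$ words of length $n$ and weight $4$ over $q$ symbols, with minimum Hamming distance at least $6$. Such codes are diameter perfect \cite[Theorem 3]{SXK}. Their supports meet in at most two points and hence form an $\mathrm{SQS}(n)$. Given that system, the distance condition says precisely that the $q-1$ nonzero symbols in each coordinate color the derived design at that coordinate; this is the correspondence behind \cite[Theorem 5]{SXK}. Theorem \ref{main} therefore gives the following.

\begin{Corollary}
Let $n$ be large. Put $q_0=n/2$ if $n\equiv4\pmod6$ and $q_0=n/2+1$ if $n\equiv2\pmod6$. Every $(n,\frac14\binom n3,6;4)_q$ code has $q\ge q_0$, and all but at most $n^{3-c}$ of its supports are supports of a single $(n,\frac14\binom n3,6;4)_{q_0}$ code.
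\end{Corollary}

\section{Summary and open problems}

We have shown that every large quadruple system lies within $v^{3-c}$ blocks of an $\mathrm{mcDSQS}$, and we have counted these systems up to a factor $\exp(o(v^3))$. The same results hold for all block sizes, and for all strengths in the resolvable case. The following questions are not settled here.
\begin{itemize}
\item[(1)] Does an $\mathrm{mcDSQS}(v)$ exist for every $v\equiv2,4\pmod6$? Corollary \ref{exist} leaves finitely many orders, but our method says nothing about small ones, such as the orders $38$ and $52$ raised in \cite{TZ}.
\item[(2)] Is almost every $\mathrm{SQS}(v)$ an $\mathrm{mcDSQS}(v)$? Theorem \ref{count} gives only the proportion $\exp(-v^{3-c/2})$. Almost every Steiner triple system of order $3$ modulo $6$ is resolvable \cite{BCF,HZ}. However, a derived design of a random quadruple system need not be uniformly distributed, and all $v$ derived designs must be controlled at once.
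\item[(3)] What is the best exponent in Theorem \ref{main} for quadruple systems? It lies in $[2,3)$ by Theorem \ref{lower}.
\item[(4)] Does Theorem \ref{main} remain true when $t\ge4$ and $k-1$ does not divide $v-1$?
\end{itemize}

\end{document}
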